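\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Periodic heat equations and their Floquet solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analog of Thomas' theorem for the heat equation on $\R^d$ with a complex potential that is periodic in space and time: if the potential is locally in $L^p$, $p>1+d/2$, there are no flat bands. The dimension, the periods and the size of the potential are arbitrary. For bounded potentials, we also show that the Floquet multipliers obey the Weyl law at almost every quasimomentum. In dimensions two and three, the Floquet solutions are complete at almost every quasimomentum, and no nonzero $L^2$ solution decays superexponentially in time.
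\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}
\partial_t u-\Delta u+V(t,x)u=0,\qquad x\in\R^d,\quad d\geq 2,
\label{heat}
\end{equation}
where the complex-valued $V$ has period $1$ in $t$ and is periodic in $x$ with respect to a lattice $\Lambda$. Since $\Lambda$ is arbitrary, other time periods and other constant diffusion matrices reduce to this case by a linear change of variables. Put $X=\R^d/\Lambda$ and $Q=(\R/\Z)\times X$. A \emph{Floquet solution} with quasimomentum $k$ and multiplier $e^{-\lambda}$ is a solution $e^{-\lambda t+ik\cdot x}w$ with $0\neq w\in L^2(Q)$. Thus $w$ satisfies
\begin{equation}
(\partial_t+H(k)+V-\lambda)w=0,\qquad H(k)=(-i\nabla+k)^2 .
\label{fiber}
\end{equation}

Two questions are basic for the Floquet theory of (\ref{heat}), see \cite{Ku1,Ku2}. The first is whether a multiplier can be independent of $k$. Such a \emph{flat band} corresponds to a mode that is localized in space. For the periodic Schr\"odinger operator, flat bands were excluded by Thomas \cite{Th}, and by Shen \cite{Sh} for potentials with critical singularities. They can occur for rough metrics \cite{Fi}, although not generically \cite{Gen}. Thomas chooses a complex $k$ for which the imaginary part of the free symbol is much larger than $V$. For (\ref{fiber}), the time frequency can always bring this imaginary part down to at most $\pi$. We are not aware of an earlier result that covers time-dependent potentials of arbitrary size.

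The second question is whether Floquet solutions exist and are complete. It is discussed as an open problem for the heat equation in \cite[Section 9]{Ku2}. The theory is well developed in one space dimension \cite{CLM}, \cite[Chapter 5]{Ku1}. In higher dimensions the eigenvalues of the Laplacian are too dense for those methods, and bounded potentials that are not periodic in time can produce superexponential decay \cite{Me}.

We answer the first question for all $V\in L^p(Q)$ with $p$ above the scaling exponent $1+d/2$. For every bounded $V$ and almost every $k$, we prove existence with the Weyl law in all dimensions, and completeness for $d\leq3$. Our answer to the second question is thus partial. We do not obtain completeness for $d\geq4$, and we do not treat a prescribed $k$ or a bounded domain.

The proofs use quasimomenta with $2\Im k\in\Lambda$. For them, the first order term in $H(k)$ is a drift with closed trajectories, and a suitable drift averages the potential out. Directions were chosen by a similar counting argument in \cite{Da}, see also \cite{HT}, and compressions of a potential to a spectral shell were used in \cite{MS}. The averaging gives only a small power gain in an integral norm. The decoupling theorem of Bourgain and Demeter \cite{BD} makes this gain sufficient.

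Section 2 deals with flat bands, and Section 3 with the Weyl law and completeness. In the appendix, we derive the estimate for thin spherical shells that is needed in Section 2.

We use the following notation. The dual lattice $\Lambda^*$ consists of all $n$ with $n\cdot\Lambda\subset2\pi\Z$, and $\mathcal B$ is a fundamental parallelepiped for $\Lambda^*$ centered at zero. Functions on $Q$ are expanded in $e^{i(mt+n\cdot x)}$, $m\in2\pi\Z$, $n\in\Lambda^*$. The $L^p$ norms on $X$ and $Q$ refer to the normalized measures, and $|X|$ is the Euclidean volume of $X$. Squares of complex vectors are bilinear. Equations are understood in the sense of distributions. Constants may depend on $\Lambda$, $V$ and the fixed exponents.

\section{Complex quasimomenta and absence of flat bands}

In this section we prove

\begin{theorem}\label{flat}
Let $V\in L^{p_0}(Q)$, $p_0>1+d/2$, and let $z\in\C\setminus\{0\}$.

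\textup{(a)} The set of $k\in\R^d$ for which $z$ is a multiplier has measure zero.

\textup{(b)} If $u$ solves \textup{(\ref{heat})}, $u(t+1,x)=zu(t,x)$ and $u\in L^2((0,1)\times\R^d)$, then $u=0$.

\textup{(c)} The operator $\partial_t-\Delta+V$ has no eigenfunctions in $L^2(\R^{1+d})$.
\end{theorem}

Let $V_0(t)$ be the mean of $V(t,\cdot)$ over $X$. Multiplication of $u$ by $\exp\int_0^tV_0$ replaces $V$ by $V-V_0$ and multiplies all multipliers by the same constant. So we assume from now on that
\begin{equation}
\widehat V(m,0)=0\quad\text{for all }m.
\label{mean}
\end{equation}
Fix $p$ with $1+d/2<p<p_0$ and define $q$ and $\delta>0$ by
\[
\frac1p=1-\frac2q,\qquad 1-\delta=\frac{d+2}{2p}.
\]
Then $p>2$ and $2<q<2(d+2)/d$. Multiplication by a function in $L^p$ maps $L^q$ to $L^{q'}$.

The first two lemmas are standard.

\begin{lemma}\label{reg}
For any $k\in\C^d$ and $\lambda\in\C$, a solution $w\in L^2(Q)$ of \textup{(\ref{fiber})} is bounded.
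\end{lemma}
\begin{proof}
Take $c>|\Im k|^2$. The inverse of $\partial_t+H(k)+c$ is the convolution with the periodization $\Gamma$ of
\[
\chi_{t>0}\,(4\pi t)^{-d/2}\exp\left(-ct-ik\cdot x-|x|^2/4t\right).
\]
We have $\Gamma\in L^\rho(Q)$ for all $\rho<1+2/d$, and we can choose $\rho>p'$. Since $w=\Gamma*((c+\lambda-V)w)$, the inequalities of H\"older and Young show that $w\in L^r$, $r\geq2$, implies $w\in L^{r_1}$, where $1/r_1=\max\{0,\,1/r-(1/p'-1/\rho)\}$. After finitely many steps we reach $L^\infty$.
\end{proof}

\begin{lemma}\label{fred}
Fix $\lambda$. If \textup{(\ref{fiber})} has only the zero solution in $L^2(Q)$ for one $k\in\C^d$, the same is true for a.e.\ $k\in\R^d$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the space with the norm
\[
\|w\|_{\mathcal H}^2=\sum(1+|m|+|n|^2)|\widehat w(m,n)|^2 .
\]
The series $\sum(1+|m|+|n|^2)^{-p}$ converges and $1/q'=1/2+1/(2p)$. So the inequalities of H\"older and Hausdorff--Young show that $\mathcal H$ is compactly embedded in $L^q$. Hence
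\[
L(k)=\partial_t+H(k)+V-\lambda:\ \mathcal H\to\mathcal H^*
\]
differs from the isomorphism $\partial_t-\Delta+1$ by a compact operator that is a polynomial in $k$. If $w\in L^2$ solves (\ref{fiber}), then $(\partial_t+H(k)+c)w\in L^2$ by Lemma \ref{reg}, and thus $w\in\mathcal H$. Therefore (\ref{fiber}) has a nonzero solution exactly on the set $Z$ where $L(k)$ is not invertible.

Locally, $Z$ is the zero set of a finite determinant that is holomorphic in $k$. So the interior of $Z$ is closed in $\C^d$, and it is empty because $Z\neq\C^d$. A holomorphic function that is not identically zero in a ball centered on $\R^d$ is nonzero at almost all real points of that ball.
\end{proof}

We now look for a point outside $Z$. It will be convenient to put a coupling constant $\tau$ in front of $V$. Take
\begin{equation}
k=\kappa+\frac{iv}2,\qquad v\in\Lambda\setminus\{0\},\quad\kappa\in\R^d,\quad v\cdot\kappa=\pi+\Im\lambda,
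\label{choice}
\end{equation}
and put $\mu=\Re\lambda+|v|^2/4$. Then
\[
\partial_t+H(k)-\lambda=\partial_t+v\cdot\nabla+i\pi+H(\kappa)-\mu .
\]
Because $v\in\Lambda$, the map $(t,x)\mapsto(t,x+tv)$ is a measure preserving automorphism of $Q$. Write $f_v(t,x)=f(t,x+tv)$. Equation (\ref{fiber}) with potential $\tau V$ becomes
\begin{equation}
(\partial_t+i\pi+H(\kappa)-\mu)w_v=-\tau V_vw_v .
\label{moving}
\end{equation}
The operator on the left has the symbol
\[
\sigma(m,n)=i(m+\pi)+|n+\kappa|^2-\mu,\qquad|\sigma|\geq\pi .
\]
Let $G$ be the Fourier multiplier $1/\sigma$. For $M=2^J$, $J\geq1$, write $G=G_<+G_>$, where $G_<$ is the part with $|\sigma|<M$.

\begin{lemma}\label{mult}
For every $\epsilon>0$, uniformly in $\kappa$, $\mu$ and $M$,
\[
\|G_<\|_{q'\to q}\leq C_\epsilon(2+|\mu|)^\epsilon,\qquad
\|G_>\|_{q'\to q}\leq C_\epsilon(2+|\mu|)^\epsilon M^{-\delta}.
\]
\end{lemma}
\begin{proof}
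For $S\geq2$, let $P_S$ be the projection onto the frequencies with $|\sigma|\leq S$, and let $f=P_Sf$. The function $f$ has at most $S$ time frequencies. So $\sup_t\|f(t)\|_{L^2(X)}\leq S^{1/2}\|f\|_2$, and
\[
\left(\int_0^1\|f(t)\|_{L^2(X)}^q\,dt\right)^{1/q}\leq S^{\frac12-\frac1q}\|f\|_2 .
\]
The spatial frequencies of $f$ satisfy $\bigl||n+\kappa|^2-\mu\bigr|\leq S$, and $q<2(d+1)/(d-1)$. We apply Theorem \ref{shell} from the appendix for each $t$ and obtain
\[
\|P_S\|^2_{2\to q}\leq C_\epsilon(2+|\mu|)^\epsilon S^{(1+\frac d2)(1-\frac2q)}=C_\epsilon(2+|\mu|)^\epsilon S^{1-\delta}.
\]
The part $G_j$ of $G$ with $2^j\leq|\sigma|<2^{j+1}$ equals $P_{2^{j+1}}G_jP_{2^{j+1}}$, and its norm in $L^2$ is at most $2^{-j}$. By duality,
\[
\|G_j\|_{q'\to q}\leq C_\epsilon(2+|\mu|)^\epsilon2^{-j\delta}.
\]
It remains to sum over $j<J$ and over $j\geq J$.
\end{proof}

Next we choose $v$. Fix $\chi\in C_c^\infty(-4,4)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-2,2]$. Let $V_v^M$ have the Fourier coefficients $\chi(m/M)\widehat{V_v}(m,n)$.

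\begin{lemma}\label{aver}
There is $\alpha>0$ with the following property. Let $N\geq4$ be an integer and let $M=2^J$ satisfy $\sqrt N\leq M<2\sqrt N$. Then there is $v\in\Lambda\setminus\{0\}$ such that
\[
|v|\leq CN,\qquad\|V_v^M\|_p\leq CN^{-\alpha}.
\]
\end{lemma}
\begin{proof}
We have $\widehat{V_v}(m+n\cdot v,n)=\widehat V(m,n)$. By (\ref{mean}),
\[
\|V_v^M\|_2^2\leq\sum_{n\neq0}\ \sum_{m:\,|m+n\cdot v|\leq4M}|\widehat V(m,n)|^2 .
\]
Let $\gamma_1,\dots,\gamma_d$ be a basis of $\Lambda$, and let $v=\sum j_l\gamma_l$ run over all $j\in\{1,\dots,N\}^d$. For fixed $m$ and $n\neq0$, there is $l$ with $|n\cdot\gamma_l|\geq2\pi$. When the other coordinates of $j$ are fixed, at most $3M$ values of $j_l$ give $|m+n\cdot v|\leq4M$. So the average of $\|V_v^M\|_2^2$ over $v$ does not exceed $3MN^{-1}\|V\|_2^2$, and $\|V_v^M\|_2\leq CN^{-1/4}$ for some $v$.

On the other hand, $V_v^M$ is the convolution of $V_v$ in $t$ with a kernel whose $L^1$ norm is at most $C\|\widehat\chi\|_1$. Hence $\|V_v^M\|_{p_0}\leq C$. Since $2<p<p_0$, H\"older's inequality gives the result.
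\end{proof}

The following statement is the basis of both this section and the next one.

\begin{proposition}\label{key}
Fix $K\geq2$. For every sufficiently large integer $N$, there is $v\in\Lambda\setminus\{0\}$, $|v|\leq CN$, with the following property. If $|\Re\lambda|\leq N^K$, $|\tau|\leq2$ and $k$ satisfies \textup{(\ref{choice})}, then
\[
(\partial_t+H(k)+\tau V-\lambda)w=0
\]
has only the zero solution in $L^2(Q)$.
\end{proposition}
\begin{proof}
Take $M$ and $v$ from Lemma \ref{aver}. Then $|\mu|\leq CN^K$, so the factor $(2+|\mu|)^\epsilon$ in Lemma \ref{mult} can be replaced by $N^\epsilon$, with $\epsilon$ still arbitrary. Any two time frequencies in the range of $G_<$ differ by at most $2M$. Therefore $G_<V_vG_<=G_<V_v^MG_<$, and
\[
GV_vG=G_<V_v^MG_<+G_<V_vG_>+G_>V_vG .
\]
Since $\|V_v\|_p=\|V\|_p$, Lemmas \ref{mult} and \ref{aver} yield
\[
\|GV_vG\|_{q'\to q}\leq C_\epsilon N^{2\epsilon}\left(N^{-\alpha}+N^{-\delta/2}\right).
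\]
For small $\epsilon$, the right-hand side tends to zero as $N\to\infty$.

Let $w$ be a solution. Lemma \ref{reg}, applied to $\tau V$, gives $w_v\in L^q$. Using (\ref{moving}) twice, we get $w_v=\tau^2GV_vGV_vw_v$. Thus
\[
\|w_v\|_q\leq4\|GV_vG\|_{q'\to q}\|V\|_p\|w_v\|_q ,
\]
and $w=0$ once $N$ is large.
\end{proof}

{\it Proof of Theorem \ref{flat}.} Write $z=e^{-\lambda}$. Part (a) follows from Proposition \ref{key} with $\tau=1$ and Lemma \ref{fred}.

In (b), the function $w=e^{\lambda t}u$ is periodic in $t$. Its Floquet transform
\[
w^k(t,x)=\sum_{\gamma\in\Lambda}e^{-ik\cdot(x+\gamma)}w(t,x+\gamma)
\]
belongs to $L^2(Q)$ and solves (\ref{fiber}) for a.e.\ $k\in\mathcal B$. By (a), $w^k=0$ for a.e.\ $k$, and so $u=0$.

Finally, let $u\in L^2(\R^{1+d})$ be an eigenfunction with eigenvalue $E$. For a.e.\ $\theta$, the function $\sum_{\ell\in\Z}e^{-i\ell\theta}u(t+\ell,x)$ satisfies the assumptions of (b) with the potential $V-E$ and $z=e^{i\theta}$. Hence it vanishes for a.e.\ $\theta$, which forces $u=0$. \hfill$\Box$

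\medskip
{\bf Remark.} The exponent $1+d/2$ is critical for the parabolic scaling. Our proof does not reach it, because we need $\delta>0$ to absorb the loss $N^\epsilon$.

\section{The Weyl law and completeness of Floquet solutions}

In this section $V\in L^\infty(Q)$. Let $U(k)$ be the operator $u(0)\mapsto u(1)$ on $L^2(X)$ for the equation
\begin{equation}
\partial_tu+H(k)u+Vu=0 .
\label{evol}
\end{equation}
Its nonzero eigenvalues are the multipliers. Let $\nu(R,k)$ be the number of those with modulus greater than $e^{-R}$, counted with algebraic multiplicity. Put
\[
c_W=(2\pi)^{-d}\,|X|\cdot|\{\xi\in\R^d:|\xi|\leq1\}| .
\]

\begin{theorem}\label{weyl}
Let $V\in L^\infty(Q)$. For a.e.\ $k\in\R^d$,
\[
\nu(R,k)=(c_W+o(1))R^{d/2},\qquad R\to\infty .
\]
\end{theorem}

\begin{theorem}\label{compl}
Let $V\in L^\infty(Q)$ and $d\leq3$. For a.e.\ $k\in\R^d$, the root vectors of $U(k)$ that correspond to nonzero eigenvalues are complete in $L^2(X)$. Moreover, every solution $u\in C([0,\infty),L^2(\R^d))$ of \textup{(\ref{heat})} with $u(0)\neq0$ satisfies
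\[
\limsup_{t\to\infty}\,t^{-1}\ln\|u(t)\|_{L^2(\R^d)}>-\infty .
\]
\end{theorem}

The reduction to (\ref{mean}) does not affect these statements, so we keep that assumption. We will bound a Fredholm determinant from above for all $k$ in a tube, and from below at the point given by Proposition \ref{key}. Subharmonicity then gives a lower bound for most real $k$. This last step is a well-known device. It is used, for instance, in \cite{Ch} for resonances and in \cite{De} for the absolutely continuous spectrum.

Let $U_\tau(k)$ correspond to the potential $\tau V$. For $0<t\leq1$, the operator $e^{-tH(k)}$ has norm at most $e^{t|\Im k|^2}$ and trace norm at most $Ct^{-d/2}e^{t|\Im k|^2}$. In the $j$-th term of the Dyson series for $U_\tau(k)$, one of the time intervals has length at least $1/(j+1)$. So this series converges in the trace norm, locally uniformly in $\tau$ and $k$, and
\[
D_\tau(\zeta,k)=\det(I-\zeta U_\tau(k))
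\]
is entire in $(\tau,\zeta,k)$. We denote singular values by $s_j$ and put
\[
\Phi_\kappa(R)=\sum_{n\in\Lambda^*}\ln\left(1+e^{R-|n+\kappa|^2}\right),\qquad c_0=\frac{2c_W}{d+2}.
\]

\begin{lemma}\label{upper}
For $R\geq1$, uniformly in $\kappa\in\R^d$,
\begin{equation}
\Phi_\kappa(R)=c_0R^{1+d/2}+O(R^{d/2}).
\label{phi}
\end{equation}
For $k=\kappa+iy$ and $|\tau|\leq2$,
\begin{equation}
\sum_j\ln\left(1+e^Rs_j(U_\tau(k))\right)\leq\Phi_\kappa\left(R+|y|^2+2\|V\|_\infty\right).
\label{sing}
\end{equation}
\end{lemma}
\begin{proof}
Write $\ln(1+e^r)=r_++\ln(1+e^{-|r|})$. The second term contributes $O(R^{d/2})$ to $\Phi_\kappa$. Compare the value of $(R-|\xi|^2)_+$ at $n+\kappa$ with its mean over the cell $n+\kappa+\mathcal B$. For the $O(R^{d/2})$ cells inside the ball $|\xi|^2\leq R$, the difference is a constant, since $\mathcal B$ is symmetric. For the $O(R^{(d-1)/2})$ cells that meet the boundary sphere, it is $O(\sqrt R)$. Integration gives (\ref{phi}).

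Let $e_1\leq e_2\leq\dots$ be the numbers $|n+\kappa|^2$. On the $\ell$-th exterior power of $L^2(X)$, the operator $H(k)$ induces a normal operator whose real part is at least $\sum_{j\leq\ell}(e_j-|y|^2)$. The potential $\tau V$ induces an operator of norm at most $2\ell\|V\|_\infty$. Therefore
\[
\prod_{j\leq\ell}s_j(U_\tau(k))=\bigl\|{\textstyle\bigwedge^\ell}U_\tau(k)\bigr\|\leq\prod_{j\leq\ell}\exp\left(|y|^2+2\|V\|_\infty-e_j\right)
\]
for all $\ell$. The function $r\mapsto\ln(1+e^{R+r})$ is convex and increasing, so (\ref{sing}) follows by majorization \cite[Chapter II, \S3]{GK}.
\end{proof}

Take $K=5(d+2)$. For large $R$, put $N=\lceil R^{1/K}\rceil$ and take $v$ from Proposition \ref{key}. By Lemma \ref{upper}, there is a constant $C_1$ such that
\begin{equation}
\ln|D_\tau(\zeta,k)|\leq\sum_j\ln\left(1+e^Rs_j(U_\tau(k))\right)\leq\Theta(R):=c_0R^{1+d/2}+C_1N^2R^{d/2}
\label{theta}
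\end{equation}
whenever $|\zeta|=e^R$, $|\tau|\leq2$ and $|\Im k|\leq|v|$. Introduce
\[
J(R,k)=\frac1{2\pi}\int_{-\pi}^\pi\ln|D_1(e^{R+i\theta},k)|\,d\theta .
\]
For real $k$ we have $J\leq\Theta$. By Jensen's formula,
\begin{equation}
J(R,k)=\int_{-\infty}^R\nu(r,k)\,dr .
\label{jensen}
\end{equation}

\begin{lemma}\label{lower}
For a.e.\ $k\in\R^d$ and all sufficiently large integers $j$,
\begin{equation}
0\leq\Theta(R)-J(R,k)\leq R^{\frac d2+\frac25},\qquad R=j^6 .
\label{good}
\end{equation}
\end{lemma}
\begin{proof}
Fix $\lambda=R+i\theta$ with $|\theta|\leq\pi$. Put $k_*=\kappa+iv/2$, where $\kappa=(\pi+\theta)v/|v|^2$. Then (\ref{choice}) holds and $|\kappa|\leq C$. Since $v\cdot n\in2\pi\Z$,
\[
D_0(e^\lambda,k_*)=\prod_n\left(1-e^{\lambda-(n+k_*)^2}\right)=\exp\Phi_\kappa(R+|v|^2/4).
\]
If $D_\tau(e^\lambda,k_*)=0$, then $e^{-\lambda}$ is an eigenvalue of $U_\tau(k_*)$. Proposition \ref{key} excludes this for $|\tau|\leq2$. So $\Theta-\ln|D_\tau(e^\lambda,k_*)|$ is a nonnegative harmonic function in the disc $|\tau|<2$. By (\ref{phi}), its value at zero is at most $CN^2R^{d/2}$. Harnack's inequality gives
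\begin{equation}
h(k_*)\leq CN^2R^{d/2},\qquad\text{where}\quad h(k)=\Theta-\ln|D_1(e^\lambda,k)| .
\label{point}
\end{equation}

Choose an orthonormal basis of $\R^d$ in which all coordinates of $v/2$ are equal to $b=|v|/(2\sqrt d)$. Note that $c\leq b\leq CN$. By (\ref{theta}), $h\geq0$ on the product of the strips $0\leq\Im k_l\leq2b$. The function $h$ is superharmonic in each variable, and each coordinate of $k_*$ lies on the middle line of its strip. The harmonic measure of the strip at the point $\kappa_l+ib$ has the density
\[
\frac1{4b\cosh(\pi(r-\kappa_l)/2b)}
\]
on the real line. For bounded $r$, this density is at least $c/N$. Apply the mean value inequality in one variable after another, each time discarding the nonnegative contribution of the upper boundary. Together with (\ref{point}), this yields
\[
\int_{\mathcal B}h(k)\,dk\leq CN^dh(k_*)\leq CN^{d+2}R^{d/2}\leq CR^{\frac d2+\frac15}.
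\]
The constant does not depend on $\theta$. Averaging in $\theta$, we get the same bound for $\int_{\mathcal B}(\Theta-J)\,dk$.

So the set of $k\in\mathcal B$ where (\ref{good}) fails has measure at most $CR^{-1/5}=Cj^{-6/5}$. The Borel--Cantelli lemma proves the claim for $k\in\mathcal B$. It extends to $\R^d$ because $U(k+n)$ and $U(k)$ are unitarily equivalent for $n\in\Lambda^*$.
\end{proof}

{\it Proof of Theorem \ref{weyl}.} Let $k$ be as in Lemma \ref{lower}. Then $J(R,k)\sim c_0R^{1+d/2}$ along $R=j^6$. Since $J$ is nondecreasing and $(j+1)^6/j^6\to1$, this holds as $R\to\infty$ without restriction. By (\ref{jensen}) and the monotonicity of $\nu$, for any $\eta\in(0,1)$,
\[
\frac{J(R,k)-J(R-\eta R,k)}{\eta R}\leq\nu(R,k)\leq\frac{J(R+\eta R,k)-J(R,k)}{\eta R}.
\]
Divide by $R^{d/2}$, let $R\to\infty$, and then let $\eta\to0$. Both sides tend to $(1+d/2)c_0=c_W$. \hfill$\Box$

\medskip
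For completeness we need one more fact. It is the classical lower bound obtained from the Dirichlet quotient \cite{AN,BT}.

\begin{lemma}\label{conv}
Let $k\in\R^d$, and let $u\in C([0,\infty),L^2(X))$ solve \textup{(\ref{evol})} with a bounded $V$ and $u(0)\neq0$. Then $\|u(t)\|\geq\exp(-C_ut^2)$ for $t\geq1$.
\end{lemma}
\begin{proof}
Write $H=H(k)$. For $t>0$, both $\partial_tu$ and $Hu$ are locally square integrable with values in $L^2(X)$. So $\mathcal N=\langle Hu,u\rangle/\|u\|^2$ is locally absolutely continuous as long as $u\neq0$. With $Y=\|(H-\mathcal N)u\|/\|u\|$, we have
\[
\frac{\mathcal N'}2=\frac{\Re\langle\partial_tu,(H-\mathcal N)u\rangle}{\|u\|^2}\leq-Y^2+\|V\|_\infty Y\leq\frac{\|V\|_\infty^2}4 .
\]
Also, $(\ln\|u\|)'\geq-\mathcal N-\|V\|_\infty$. Integrate these inequalities from a small $t_0>0$ with $u(t_0)\neq0$. They show that $u$ never vanishes and obeys the stated bound.
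\end{proof}

{\it Proof of Theorem \ref{compl}.} Let $k$ be as in Lemma \ref{lower}, and let $A$ be $U(k)$ or $U(k)^*$. We claim that
\[
F(\zeta)=(I-\zeta A)^{-1}f=\sum_{\ell\geq0}\zeta^\ell A^\ell f
\]
cannot be entire unless $f=0$. Suppose that it is entire and $\|f\|=1$. We use the inequality \cite[Chapter V, Theorem 5.1]{GK}
\[
|\det(I-\zeta A)|\cdot\|(I-\zeta A)^{-1}\|\leq\prod_j\left(1+|\zeta|s_j(A)\right),
\]
which holds for every trace class operator. By (\ref{theta}),
\[
\ln^+\|F(\zeta)\|\leq\Theta(R)-\ln|\det(I-\zeta A)|,\qquad|\zeta|=e^R .
\]
For either choice of $A$, the mean of the right-hand side over the circle is $\Theta(R)-J(R,k)$. Since $d\leq3$, it is at most $R^{1.9}$ for large $R=j^6$. The function $\ln^+\|F\|$ is subharmonic, so it does not exceed $3R^{1.9}$ on the circle $|\zeta|=e^{R-1}$. Cauchy's estimate gives
\[
\ln\|A^\ell f\|\leq3R^{1.9}-\ell(R-1).
\]
For $\ell=\lceil R^{0.95}\rceil$ and large $R$, the right-hand side is less than $-R^{1.95}/2$.

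On the other hand, $U(k)^*$ is the time-one map for (\ref{evol}) with the potential $\overline{V(-t,x)}$. So Lemma \ref{conv} applies to both choices of $A$ and gives
\[
\ln\|A^\ell f\|\geq-C\ell^2\geq-C'R^{1.9}.
\]
This contradiction proves the claim.

Let $f$ be orthogonal to all root vectors of $U(k)$ that correspond to nonzero eigenvalues. Then the Riesz projections of $U(k)^*$ at its nonzero eigenvalues annihilate $f$. Hence $(I-\zeta U(k)^*)^{-1}f$ has no poles, and $f=0$. This proves completeness.

Finally, suppose that $t^{-1}\ln\|u(t)\|_{L^2(\R^d)}\to-\infty$, and let $f^k$ be the Floquet transform of $u(0)$. For every integer $r$,
\[
\int_{\mathcal B}\sum_{\ell\geq0}e^{2r\ell}\|U(k)^\ell f^k\|^2\,dk=C\sum_{\ell\geq0}e^{2r\ell}\|u(\ell)\|^2_{L^2(\R^d)}<\infty .
\]
So $(I-\zeta U(k))^{-1}f^k$ is entire for a.e.\ $k$. By the claim, $f^k=0$ for a.e.\ $k$, and therefore $u(0)=0$. \hfill$\Box$

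\medskip
{\bf Remark.} The condition $d\leq3$ was used only once. The error in (\ref{good}) is slightly larger than $R^{d/2}$, and the comparison with Lemma \ref{conv} requires an exponent less than $2$.

\section{Appendix: trigonometric polynomials in a thin shell}

Estimates of the following kind are known consequences of decoupling, see \cite{BD,GM}. We include the proof because we need uniformity with respect to the shift $\kappa$.

\begin{theorem}\label{shell}
Let $2\leq q\leq q_0=2(d+1)/(d-1)$, $\kappa\in\R^d$, $\mu\in\R$ and $S\geq1$. Assume that the frequencies $n$ of $f\in L^2(X)$ satisfy $\bigl||n+\kappa|^2-\mu\bigr|\leq S$. Then, for every $\epsilon>0$,
\[
\|f\|_q\leq C(\epsilon,\Lambda)\,(2+|\mu|)^\epsilon\,S^{\frac d2(\frac12-\frac1q)}\|f\|_2 .
\]
\end{theorem}
\begin{proof}
We use the $\ell^2$ decoupling theorem for the sphere \cite[Theorem 1.1]{BD} in the following form. Let $0<\eta\leq1/4$, let $I$ run over a grid of cubes with side $\eta^{1/2}$, and let $F_I$ be Schwartz functions whose Fourier transforms are supported in $3I\cap\{||\xi|-1|\leq2\eta\}$. Then
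\begin{equation}
\Bigl\|\sum_IF_I\Bigr\|_{L^{q_0}(\R^d)}\leq C_\epsilon\eta^{-\epsilon}\Bigl(\sum_I\|F_I\|^2_{L^{q_0}(\R^d)}\Bigr)^{1/2}.
\label{dec}
\end{equation}

By H\"older's inequality, it is enough to prove the theorem for $q=q_0$. If the frequencies of a function $g$ lie in a cube with side $C\sqrt S$, there are at most $C'S^{d/2}$ of them. Then $\|g\|_\infty\leq CS^{d/4}\|g\|_2$, and so
\begin{equation}
\|g\|_{q_0}\leq CS^{\frac d2(\frac12-\frac1{q_0})}\|g\|_2 .
\label{bern}
\end{equation}
This settles the case $\mu\leq4S$.

Let $\mu>4S$, and put $\rho=\sqrt\mu$ and $\eta=S/\mu$. The frequencies $\xi=n+\kappa$ of $e^{i\kappa\cdot x}f$ satisfy $||\xi|-\rho|\leq\rho\eta$. Group them according to a grid of cubes with side $\sqrt S=\rho\eta^{1/2}$, so that $e^{i\kappa\cdot x}f=\sum f_I$. Take a nonzero Schwartz function $\phi$ whose Fourier transform is supported in the unit ball. For $L\geq\rho$, the functions $\phi(x/L)f_I(x)$ satisfy the assumptions of (\ref{dec}) after dilation by $\rho$.

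Divide the resulting inequality by $L^{d/q_0}$ and let $L\to\infty$. Since $|f|$ and all $|f_I|$ are periodic, we obtain
\[
\|f\|_{L^{q_0}(X)}\leq C_\epsilon\mu^\epsilon\Bigl(\sum_I\|f_I\|^2_{L^{q_0}(X)}\Bigr)^{1/2}.
\]
Now apply (\ref{bern}) to each $e^{-i\kappa\cdot x}f_I$ and use the orthogonality of these functions.
\end{proof}

\end{document}
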